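\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rank one submodules and their slopes]{A rank one submodule with
discrete singularities is determined by its slopes}
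\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Beurling theorem for a class of singly generated submodules of
$H^2(\D^n)$. Let $\vp_1,\ldots,\vp_n$ be singular inner functions with
discrete measures. We find all rank one submodules that contain
\[
(\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n})^\perp .
\]
Each of them is spanned by products of one variable inner functions, and is
determined by the rates of exponential decay of a generator at the points of
$\T^n$. We also determine exactly which rates occur. As a consequence, we
describe the submodule generated by any bounded function that is bounded
below away from finitely many points of $\T^n$. On the bidisc the invariants
are, up to scalar factors, operator means in the sense of Kubo and Ando.
Rudin's non-cyclic outer function corresponds to the harmonic mean.
\end{abstract}

\maketitle

\section{Introduction}

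Let $n\geq 2$, and let $H^2(\D^n)$ be the Hardy space of the unit polydisc. A
\textit{submodule} is a closed subspace $\cls$ of $H^2(\D^n)$ such that
$z_j\cls\subseteq\cls$ for all $j$. It is then invariant under multiplication
by $H^\infty(\D^n)$. We write $[E]$ for the smallest submodule containing a
set $E$, and
\[
\rank\cls=\min\{\#E:[E]=\cls\}.
\]

In one variable, Beurling's theorem answers two questions at once: which
submodules have rank one, and which functions belong to $[f]$. For $n\geq2$
both questions are part of Rudin's problem of describing the submodules of
$H^2(\D^n)$ \cite[p.~78]{R}. Two examples from \cite[Section 4.4]{R} show the
difficulty. One is a submodule of infinite rank. The other is the function
\begin{equation}\label{rudin}
f_R(z_1,z_2)=\exp\frac{z_1+z_2+2}{z_1+z_2-2},
\end{equation}
which is bounded and outer, and yet generates a proper submodule.

Work on the first question has concentrated on submodules built from one
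variable inner functions. For an inner function $\vp$, put
$\clq_\vp=H^2(\D)\ominus\vp H^2(\D)$. Jacewicz \cite{J} found a submodule
that is generated by two functions but not by one. Chattopadhyay, Das and
Sarkar \cite{CDS}, answering a question of Douglas and Yang \cite{DY}, proved
that the co-doubly commuting submodule $(\clq_\vp\otimes\clq_\psi)^\perp$ has
rank two for all non-constant inner $\vp$ and $\psi$. The ranks of submodules
defined by a sequence of Blaschke products were computed in \cite{III}.

Work on the second question has concentrated on cyclicity (see \cite{KS} for
the case where $fH^2(\D^n)$ is closed). The results closest to ours are due
to Hedenmalm. In \cite{H1} he decided when a function in the bidisc algebra,
with zeros only in $\{1\}\times\overline{\D}$, generates the largest ideal
that its zero set allows. In \cite{H2} he studied Levin's problem on cyclic
vectors for translations on the quadrant. We do not know of an earlier
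description of $[f]$ for non-cyclic functions of this kind, even for $f=f_R$.

In this paper we answer both questions for the submodules that contain a
co-doubly commuting submodule with discrete singular data. Some notation is
needed to state the answer.

Let $\HH$ be the open right half-plane. For $\xi\in\T$ and $\zeta\in\T^n$ set
\[
c_\xi(\lambda)=\frac{\xi+\lambda}{\xi-\lambda},\qquad
c_\zeta(z)=(c_{\zeta_1}(z_1),\ldots,c_{\zeta_n}(z_n)).
\]
Thus $c_\zeta$ maps $\D^n$ onto $\HH^n$. The \textit{slope} of
$g\in H^2(\D^n)$ at $\zeta$ is the function
\[
\kappa_\zeta g(a)=\liminf_{r\to\infty}\frac1r
\log\frac{1}{|g(c_\zeta^{-1}(ra))|}\qquad(a\in(0,\infty)^n).
\]
Let $\clp_n$ be the set of holomorphic functions $h$ on $\HH^n$ such that
\[
\re h\geq0,\qquad h(rs)=rh(s)\quad(r>0).
\]
Such a function is non-negative on $(0,\infty)^n$, since
$h(\lambda a)=\lambda h(a)$ for $\lambda\in\HH$. Inequalities between slopes
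and members of $\clp_n$ are always understood on $(0,\infty)^n$. The word
slope is borrowed from Agler, McCarthy and Young \cite{AMY}, who met
essentially the class $\clp_2$ in their study of directional derivatives at
the boundary of the bidisc.

Throughout, $\vp_1,\ldots,\vp_n$ are non-constant singular inner functions
with discrete measures:
\begin{equation}\label{phi}
\vp_j=\exp\Big(-\sum_{\xi\in\T}\mu_j(\xi)c_\xi\Big),\qquad
\mu_j(\xi)\geq0,\quad\sum_\xi\mu_j(\xi)<\infty.
\end{equation}
The atoms may be dense in $\T$. Our main result (see Theorem \ref{main}) is
that the rank one submodules containing
\[
(\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n})^\perp
=\sum_{j=1}^n\vp_j(z_j)H^2(\D^n)
\]
are exactly the spaces
\begin{equation}\label{Sh}
\{g\in H^2(\D^n):\kappa_\zeta g\geq h_\zeta\text{ for all }\zeta\in\T^n\},
\end{equation}
where
\begin{equation}\label{bound}
h_\zeta\in\clp_n,\qquad h_\zeta(a)\leq\min_j\mu_j(\zeta_j)a_j .
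\end{equation}
Different families $(h_\zeta)$ give different submodules, and each of these
submodules is spanned by products of one variable inner functions. The right
side of the inequality in \eqref{bound} is not analytic when every $\zeta_j$
is an atom. This explains the theorem of \cite{CDS} for inner functions of
the form \eqref{phi}.

The hypothesis is automatic for a natural class of generators. For
$f\in H^\infty(\D^n)$ let
\[
Z(f)=\{p\in\overline{\D}{}^n:\liminf_{z\to p}|f(z)|=0\}.
\]
If $Z(f)$ is a finite subset of $\T^n$, then (see Corollary \ref{finite})
\[
g\in[f]\quad\Longleftrightarrow\quad
\kappa_\zeta g\geq\kappa_\zeta f\ \text{ for all }\zeta\in Z(f).
\]
For Rudin's function we obtain, with $\theta=e^{-c_1}$,
\begin{equation}\label{parabola}
[f_R]=\big[\,\theta(z_1)^x\theta(z_2)^y:\sqrt x+\sqrt y\geq\sqrt2\,\big].
\end{equation}
In particular, a proper rank one submodule can contain an inner function of
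each variable.

The main step is the following observation. If a Laplace transform $\cll u$
has no zeros, then its logarithmic derivatives grow polynomially, and so
$x_ju$ is a convolution multiple of $u$. Multiplication by the variable is a
familiar device in proofs of the Titchmarsh--Lions theorem of supports
\cite[Section 4.3]{Ho}. Here it determines the span of the translates of $u$
on every bounded box.

\section{Proof of the main result}

We first reduce the problem to one boundary point. We use the following
consequence of Beurling's theorem.

\smallskip
\noindent(D) \textit{Let $\clm$ be a submodule and $g\in H^2(\D^n)$. If
$p(z_j)g\in\clm$ for all $p$ in a non-empty family of non-zero functions in
$H^\infty(\D)$ with no common inner factor, then $g\in\clm$.}
\smallskip

\noindent Indeed, the set of all $p\in H^\infty(\D)$ with $p(z_j)g\in\clm$ is
a weak-$*$ closed ideal.

Let $m=n$ or $m=n-1$. Let $A_j=\{\xi:\mu_j(\xi)>0\}$ and
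$A=A_1\times\cdots\times A_m$. For $\zeta\in\T^m$ and $b\in(0,\infty)^m$ put
\[
\clj_{\zeta,b}=\sum_{j=1}^m e^{-b_jc_{\zeta_j}(z_j)}H^2(\D^n).
\]

\begin{lem}\label{local}
Let $\cls$ be a submodule containing $\vp_1(z_1),\ldots,\vp_m(z_m)$. For
$\zeta\in A$ let $b_j=\mu_j(\zeta_j)$, and set
\[
\cls_\zeta=\cls\vee\clj_{\zeta,b},\qquad
\psi_\zeta=\prod_{j=1}^m\vp_j(z_j)e^{b_jc_{\zeta_j}(z_j)}.
\]
Then $\cls=\bigcap_{\zeta\in A}\cls_\zeta
=\bigvee_{\zeta\in A}\psi_\zeta\cls_\zeta$.
\end{lem}

\begin{proof}
For each $j$, the inner functions $\vp_je^{\mu_j(\xi)c_\xi}$, $\xi\in A_j$,
have no common inner factor. Applying (D) in each variable in turn, we see
that a submodule $\clm$ which contains every $\psi_\zeta g$ also contains
$g$. Since $\psi_\zeta\clj_{\zeta,b}\subseteq\cls$, we have
$\psi_\zeta\cls_\zeta\subseteq\cls$. The first equality follows on taking
$\clm=\cls$ and $g\in\bigcap\cls_\zeta$. The second follows on taking
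$\clm=\bigvee\psi_\zeta\cls_\zeta$ and $g\in\cls$.
\end{proof}

At a single point we pass to Laplace transforms. If $m=n-1$, we write
$w=z_n$ and $\cle=H^2(\D)$. If $m=n$, we put $\cle=\C$, and functions of $w$
are to be read as constants. Let $\R_+=[0,\infty)$ and
$\one=(1,\ldots,1)$. For $x\in\R_+^m$ let $|x|=x_1+\cdots+x_m$. We order
$\R^m$ coordinatewise and write $\cll u(s)=\int u(x)e^{-s\cdot x}\,dx$. By the
Paley--Wiener theorem, the formula
\[
g(c_\zeta^{-1}(s),w)=\cll(W_\zeta g)(s,w)\prod_{j=1}^m(1+s_j)
\]
defines a constant multiple $W_\zeta$ of a unitary operator from $H^2(\D^n)$
onto $L^2(\R_+^m;\cle)$. It turns multiplication by the inner function
\[
E_y=e^{-y\cdot c_\zeta}\qquad(y\in\R_+^m)
\]
into translation by $y$. Since $z_j=\zeta_j(1-2/(1+s_j))$, submodules
correspond to the closed subspaces invariant under these translations and
under multiplication by $w$. The submodule $\clj_{\zeta,b}$ corresponds to
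the functions that vanish on the box $[0,b]$.

For a continuous function $h\geq0$ on $(0,\infty)^n$, let
\[
\Omega(h)=\{x\in\R_+^n:a\cdot x\geq h(a)\text{ for all }a\in(0,\infty)^n\}.
\]
The proof of the next lemma uses Strichartz's moment argument for the Radon
transform \cite{St}.

\begin{lem}\label{support}
Let $\zeta\in\T^n$ and $g\in H^2(\D^n)$, and let $h$ be as above. Then
$\kappa_\zeta g\geq h$ if and only if $W_\zeta g\in L^2(\Omega(h))$. In
particular, $\{g:\kappa_\zeta g\geq h\}$ is a submodule.
\end{lem}

\begin{proof}
Let $u=W_\zeta g$. If $u$ is supported in $\Omega(h)$, then
$\cll u(ra)=O(e^{-rh(a)})$, and so $\kappa_\zeta g\geq h$.

Conversely, let $\kappa_\zeta g\geq h$. The image of $u\,dx$ under
$x\mapsto a\cdot x$ has Laplace transform $\lambda\mapsto\cll u(\lambda a)$.
This function is bounded for $\re\lambda\geq1$, and by the
Phragm\'en--Lindel\"of principle it is $O(e^{-h(a)\re\lambda})$ there. Hence
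the image measure vanishes on $[0,h(a))$.

Fix $a$ and $\tau<h(a)$, and let $X$ be the space of smooth functions on $\R$
that vanish on $[\tau,\infty)$. Since $h$ is continuous,
$\int u(x)\chi(a'\cdot x)\,dx=0$ for all $\chi\in X$ and all $a'$ near $a$.
Differentiate with respect to $a'$. Since differentiation maps $X$ onto $X$,
we get
\[
\int x^\alpha u(x)\chi(a\cdot x)\,dx=0
\]
for every multi-index $\alpha$ and every $\chi\in X$. The function
$u(x)\chi(a\cdot x)$ has compact support, so it is zero. Thus $u$ vanishes on
$\{a\cdot x<h(a)\}$ for every $a$.
\end{proof}

Recall the Julia--Wolff lemma: if $G$ is holomorphic on $\HH$ and
$\re G\geq0$, then $\beta=\lim_{r\to\infty}G(r)/r$ exists in $[0,\infty)$,
and $\re G(\lambda)\geq\beta\re\lambda$ on $\HH$.

\begin{lem}\label{julia}
\textup{(a)} If $f\in H^2(\D^n)$ has no zeros and $\zeta\in\T^n$, then
$\kappa_\zeta f$ extends to a member of $\clp_n$.

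\textup{(b)} If $0\neq h\in\clp_n$ and $h(a)\leq\mu a_j$ for all $a$, then
\[
\re\frac1{h(s)}\geq\re\frac1{\mu s_j}\qquad(s\in\HH^n).
\]
\end{lem}

\begin{proof}
(a) The function $U=\cll W_\zeta f$ is bounded and has no zeros on the tube
$\re s>\one$. Hence $U=Ce^{-H}$ there, with $\re H\geq0$. The Julia--Wolff
lemma, applied to a translate of $\lambda\mapsto H(\lambda a)$, shows that
$H(ra)/r$ has a finite real limit. This limit is $\kappa_\zeta f(a)$. The
functions $H(rs)/r$ have non-negative real part on tubes that exhaust
$\HH^n$, and they converge on the uniqueness set $(0,\infty)^n$. By Vitali's
theorem they converge on $\HH^n$, and the limit is in $\clp_n$.

(b) Take $j=1$. As $h$ is not constant, $\re h>0$. For $s'\in\HH^{n-1}$ apply
the Julia--Wolff lemma to $G(\lambda)=1/h(1/\lambda,s')$. The limit
$\beta(s')$ is real, and it is holomorphic in $s'$ by Vitali's theorem. Hence
it is constant. Taking $s'$ real gives $\beta\geq1/\mu$.
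\end{proof}

The next lemma is the key to the paper.

\begin{lem}\label{key}
Let $\gamma\in\R$ and $e^{-\gamma|x|}u\in L^2(\R_+^m;\cle)$. Suppose that
$U=\cll u$ has no zeros for $\re s>\gamma\one$ and $w\in\D$. Then there is a
bounded outer function $q(w)$ with the following property. For every
multi-index $\alpha$ and every $\rho\in C_c^\infty((0,\infty)^m)$ there is a
continuous function $v:\R_+^m\to H^\infty(\D)$ such that
\[
q^{|\alpha|}\,\rho*(x^\alpha u)=v*u,\qquad
\|v(x)\|_\infty\leq Ce^{(\gamma+1/4)|x|}.
\]
\end{lem}

\begin{proof}
Multiplying $u$ and $\rho$ by $e^{-\gamma|x|}$, we may assume that
$\gamma=0$. For $\re s>\frac1{12}\one$ we have
$|U(s,w)|\leq C\|u(\cdot,w)\|_{L^2}$. The map $w\mapsto u(\cdot,w)$ is a
vector valued $H^2$ function, so the right side is at most $|k(w)|$ for some
outer function $k$. Thus $U=ke^{-H}$ with $\re H\geq0$. Put
\[
q(w)=\frac1{1+H(\one,w)}.
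\]
This function is bounded by $1$ and has positive real part, so it is outer.

The Schwarz lemma, applied in each $s_j$ in turn, gives
\[
|H(s,w)|\leq C|H(\one,w)|\prod_{j}(1+|s_j|)^2\qquad(\re s\geq\tfrac16\one).
\]
By Cauchy's estimates, every $s$-derivative of $qH$ therefore has polynomial
growth on $\re s\geq\frac14\one$, uniformly in $w$. The quotient
$\partial_s^\alpha U/U$ is a polynomial of degree at most $|\alpha|$ in the
$s$-derivatives of $H$. Hence
\[
V=(-q)^{|\alpha|}\,\cll\rho\cdot\frac{\partial_s^\alpha U}{U}
\]
decays faster than every power of $s$ on $\re s\geq\frac14\one$, uniformly in
$w$. Let $v$ be the inverse Laplace transform of $V$. Integrating over
$\re s=\frac14\one$ gives the bound for $v$, and moving the contour to the
right shows that $v$ vanishes outside $\R_+^m$. The two sides of the asserted
identity have the same Laplace transform $VU$.
\end{proof}

By an \textit{inner product function} we shall mean a function
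$\theta_1(z_1)\cdots\theta_n(z_n)$, where the $\theta_j$ are inner functions
of one variable.

\begin{propn}\label{standard}
Let $f\in H^2(\D^n)$ have no zeros, let $\zeta\in\T^m$ and
$b\in(0,\infty)^m$, and put $u=W_\zeta f$. Then $[f]\vee\clj_{\zeta,b}$ is
generated by inner product functions. If $m=n$, then
\[
L^2(\supp u+\R_+^n)\subseteq W_\zeta([f]\vee\clj_{\zeta,b}).
\]
\end{propn}

\begin{proof}
Let $B=[0,b]$ and $\cln=W_\zeta([f]\vee\clj_{\zeta,b})$. Membership in $\cln$
depends only on the restriction to $B$. Apply Lemma \ref{key} with
$\gamma=0$. On $B$ the function $v*u$ agrees with
\[
\int_Bv(y)u(\cdot-y)\,dy\in\cln.
\]
Letting $\rho$ run through an approximate identity, we get
$q^{|\alpha|}1_Bx^\alpha u\in\cln$. By (D), $1_Bx^\alpha u\in\cln$ for all
$\alpha$.

Let $\omega\in\cln^\perp$ and $y\in\R_+^m$. Then $\omega(\cdot+y)$ also lies
in $\cln^\perp$, and so vanishes outside $B$. The integrable function
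$\langle u(x),\omega(x+y)\rangle_\cle$ thus has compact support and vanishing
moments. By Fubini's theorem,
\begin{equation}\label{orth}
\langle u(x),\omega(x')\rangle_\cle=0\quad
\text{for almost all pairs }x\leq x'.
\end{equation}

If $m=n$, this says that $\omega=0$ almost everywhere on
$\supp u+(0,\infty)^n$. The rest of $\supp u+\R_+^n$ meets each line parallel
to $\one$ at most once, and so has measure zero. This proves the last
assertion.

For the first assertion, divide $\R_+^m$ into cubes
$R=[y-\varepsilon\one,y]$, and let $p_R\in\cle$ be the mean of $u$ over $R$.
By \eqref{orth},
\[
L^2(y+\R_+^m)\otimes p_R\subseteq\cln .
\]
If $p_R\neq0$ and $\theta_R$ is its inner factor, it follows from Beurling's
theorem that $E_y\theta_R(w)\in[f]\vee\clj_{\zeta,b}$. On the other hand,
$1_{R+\varepsilon\one}\otimes p_R$ belongs to $W_\zeta[E_y\theta_R]$, and
$\sum_R1_{R+\varepsilon\one}\otimes p_R\to u$ as $\varepsilon\to0$. So the
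functions $E_y\theta_R$, together with the generators of $\clj_{\zeta,b}$,
generate $[f]\vee\clj_{\zeta,b}$.
\end{proof}

We next identify the set $\supp u+\R_+^n$. It is convex because $f$ has roots
of all orders. The last step of the proof is the Shapley--Folkman rounding
argument.

\begin{propn}\label{convex}
Let $f\in H^2(\D^n)$ have no zeros, and let $\zeta\in\T^n$. Then
\[
\supp W_\zeta f+\R_+^n=\Omega(\kappa_\zeta f).
\]
\end{propn}

\begin{proof}
Let $h=\kappa_\zeta f$, and fix a logarithm of $f$. For $0<t\leq1$ the
function $f^t$ lies in $H^2(\D^n)$ and has slope $th$. Put $u_t=W_\zeta f^t$
and $\Omega_t=\supp u_t+\R_+^n$. This set is closed. By Lemmas \ref{julia}
and \ref{support}, $a\cdot x\geq th(a)$ on $\Omega_t$. Estimating
$\cll u_t(ra)$ directly shows that $th(a)$ cannot be replaced by a larger
number. Thus
\begin{equation}\label{suppfn}
\min_{x\in\Omega_t}a\cdot x=th(a)\qquad(a\in(0,\infty)^n).
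\end{equation}
It follows that the closed convex hull of $\Omega_t$ is $t\Omega(h)$. Indeed,
if $a\cdot x<\inf_{y\in\Omega_t}a\cdot y$ for some $a\in\R^n$, then $a\geq0$,
and the inequality persists for $a+\varepsilon\one$ with $\varepsilon>0$
small.

We claim that
\begin{equation}\label{semigroup}
\Omega_t+\Omega_{t'}\subseteq\Omega_{t+t'}\qquad(t+t'\leq1).
\end{equation}
Let $B=[0,b]$ be any box. By Proposition \ref{standard}, $|u_t|$ is a limit
in $L^2(B)$ of linear combinations of translates of $u_t$ by elements of
$\R_+^n$, and the same holds for $t'$. Hence $|u_t|*|u_{t'}|$ is a uniform
limit on $B$ of linear combinations of such translates of
$u_t*u_{t'}=e^{-|x|}*u_{t+t'}$. These are supported in $\Omega_{t+t'}$. The
support of $|u_t|*|u_{t'}|$ contains $\supp u_t+\supp u_{t'}$, and
\eqref{semigroup} follows.

Now let $x\in\Omega(h)$, and let $k$ be a positive integer. By
Carath\'eodory's theorem, there is a point within $1/k$ of $x$ of the form
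\[
x'=\sum_{i=0}^nk\lambda_iy_i,\qquad
y_i\in\Omega_{1/k},\quad\lambda_i\geq0,\quad\sum\lambda_i=1.
\]
Let $k_i=\lfloor k\lambda_i\rfloor$ and $d=k-\sum k_i$, so that
$0\leq d\leq n$. By \eqref{suppfn} there is $y\in\Omega_{1/k}$ with
$|y|=h(\one)/k$. By \eqref{semigroup},
\[
x'+dy\geq\sum_ik_iy_i+dy\in\Omega_1 .
\]
Hence $x'+dy\in\Omega_1$. Letting $k\to\infty$ gives $x\in\Omega_1$.
\end{proof}

The following proposition supplies generators. It involves no discreteness
assumption.

\begin{propn}\label{generator}
Let $h\in\clp_k$, and let $\Phi_1,\ldots,\Phi_k$ be holomorphic functions on
$\D^n$ with non-negative real parts. Then
\[
[e^{-h(\one+\Phi)}]=[e^{-x\cdot\Phi}:x\in\Omega(h)].
\]
\end{propn}

\begin{proof}
The function $U(s)=e^{-h(\one+s)}\prod_i(1+s_i)^{-1}$ has no zeros, and it
belongs to the Hardy space of the tube $\re s>-\frac12\one$. So $U=\cll u$
with $e^{|x|/2}u\in L^2(\R_+^k)$. Since $h(\one+ra)/r\to h(a)$, Proposition
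\ref{convex} in $k$ variables gives $\supp u+\R_+^k=\Omega(h)$.

Let $I$ be the closed ideal generated by $u$ in the convolution algebra
$L^1(\R_+^k)$. In Lemma \ref{key} with $\gamma=-\frac12$, the function $v$ is
integrable. Hence $x^\alpha u\in I$ for all $\alpha$. Suppose that
$\omega\in L^\infty$ annihilates $I$, and let $y\geq0$. Then
$u(x)\omega(x+y)$ has vanishing moments and is integrable against
$e^{|x|/4}$, so it is zero. As in the proof of Proposition \ref{standard},
$\omega=0$ almost everywhere on $\Omega(h)$. Therefore $I=L^1(\Omega(h))$.

Let $F=e^{-h(\one+\Phi)}$. For $v\in I$, the function $(\cll v)\circ\Phi$ is
a uniform limit of $H^\infty$ multiples of $F$, and so lies in $[F]$. Given
$x\in\Omega(h)$, take for $v$ the uniform probability density on
$[x,x+\varepsilon\one]$. Then $(\cll v)\circ\Phi\to e^{-x\cdot\Phi}$
boundedly and pointwise as $\varepsilon\to0$. Hence $e^{-x\cdot\Phi}\in[F]$.

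Conversely, the submodule generated by the functions $e^{-x\cdot\Phi}$
contains
\[
\int_{\Omega(h)}u(x)e^{-x\cdot\Phi}\,dx=F\prod_i(1+\Phi_i)^{-1}.
\]
It therefore contains the $H^\infty$ multiples
$F\prod_i(1+\varepsilon\Phi_i)^{-1}$ of this function. These tend to $F$
boundedly and pointwise.
\end{proof}

We are now ready for the main theorem.

\begin{thm}\label{main}
Let $\vp_1,\ldots,\vp_n$ be as in \eqref{phi}.

\textup{(i)} Every rank one submodule of $H^2(\D^n)$ that contains
$\vp_1(z_1),\ldots,\vp_{n-1}(z_{n-1})$ is the closed linear span of the inner
product functions in it.

\textup{(ii)} Formula \eqref{Sh} is a bijection from the set of families
$(h_\zeta)_{\zeta\in\T^n}$ satisfying \eqref{bound} onto the set of rank one
submodules containing $(\clq_{\vp_1}\otimes\cdots\otimes\clq_{\vp_n})^\perp$.
Each of these submodules has a bounded generator, and every generator $f$
satisfies $\kappa_\zeta f=h_\zeta$ for all $\zeta$.
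\end{thm}

\begin{proof}
If $\vp_1(z_1)\in[f]$, then $f$ has no zeros. By Lemma \ref{local} and
Proposition \ref{standard} with $m=n-1$, a submodule as in (i) is generated
by inner product functions. This class of functions is closed under
multiplication by monomials, so (i) follows.

From now on $m=n$. Suppose that $\cls=[f]$ contains every $\vp_j(z_j)$. By
Lemma \ref{julia}, $\kappa_\zeta f\in\clp_n$. By Lemma \ref{support}, every
$g\in\cls$ satisfies $\kappa_\zeta g\geq\kappa_\zeta f$ for all $\zeta$.
Conversely, let $g$ satisfy these inequalities. Then $W_\zeta g$ is supported
in $\Omega(\kappa_\zeta f)$. Propositions \ref{convex} and \ref{standard}
give $g\in\cls_\zeta$ for all $\zeta\in A$, and Lemma \ref{local} gives
$g\in\cls$. Thus
\begin{equation}\label{member}
[f]=\{g:\kappa_\zeta g\geq\kappa_\zeta f\text{ for all }\zeta\in\T^n\}.
\end{equation}
The slope of $\vp_j(z_j)$ at $\zeta$ is $\mu_j(\zeta_j)a_j$, so the family
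$(\kappa_\zeta f)$ satisfies \eqref{bound}. Also
$\kappa_\zeta f=\min_{g\in\cls}\kappa_\zeta g$ depends only on $\cls$.

It remains to show that every family $(h_\zeta)$ satisfying \eqref{bound}
arises in this way from a bounded function $f$. Put $N=4n$. For $\zeta\in A$
let $k_\zeta=0$ if $h_\zeta=0$, and otherwise define $k_\zeta$ by
\begin{equation}\label{k}
\frac1{k_\zeta(s)}=\frac1{h_\zeta(s)}
-\sum_{j=1}^n\frac2{N\mu_j(\zeta_j)s_j}.
\end{equation}
By Lemma \ref{julia}(b), the right side has real part at least
$\frac12\re(1/h_\zeta)>0$. Hence $k_\zeta\in\clp_n$.

The sum of the functions $k_\zeta(\one+c_\zeta)$ may diverge, so we truncate
one variable at a time. If $\re P\geq0$ and $\re Q>0$, the parallel sum
$P:Q=PQ/(P+Q)$ has non-negative real part, and its modulus is at most
$1/\re(1/Q)$. For $\zeta\in A$ and $j=n,\ldots,1$, define
\[
\begin{split}
K_{\zeta_1\ldots\zeta_n}(z)&=k_\zeta(\one+c_\zeta(z)),\\
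K_{\zeta_1\ldots\zeta_{j-1}}(z)&=\sum_{\xi\in A_j}
K_{\zeta_1\ldots\zeta_{j-1}\xi}(z):\big(N\mu_j(\xi)(1+c_\xi(z_j))\big).
\end{split}
\]
Since $1+c_\xi(z_j)=2/(1-\bar\xi z_j)$, the term with index $\xi$ has modulus
at most
\begin{equation}\label{term}
\frac{2N\mu_j(\xi)}{\re(1-\bar\xi z_j)}\leq\frac{2N\mu_j(\xi)}{1-|z_j|}.
\end{equation}
So all the series converge locally uniformly. The last step gives a
holomorphic function $K$ with $\re K\geq0$.

Fix $\eta\in A$ and $a\in(0,\infty)^n$, and let $z=c_\eta^{-1}(ra)$ with
$r\to\infty$. For large $r$ we have $1-|z_j|=2/(ra_j+1)$. By \eqref{term},
the terms divided by $r$ are bounded by $C\mu_j(\xi)$, and they tend to zero
when $\xi\neq\eta_j$. Applying dominated convergence for $j=n,\ldots,1$, we
get
\begin{equation}\label{Kslope}
\lim_{r\to\infty}\frac{K(z)}r=
\Big(\frac1{k_\eta(a)}+\sum_{j=1}^n\frac1{N\mu_j(\eta_j)a_j}\Big)^{-1},
\end{equation}
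where the right side is read as $0$ if $k_\eta=0$.

Now let
\[
p(s_0,\ldots,s_n)=\Big(\sum_{i=0}^n\frac1{s_i}\Big)^{-1},\qquad
\Phi_0=K,\qquad\Phi_j=N\sum_\xi\mu_j(\xi)c_\xi(z_j),
\]
and put $f=e^{-p(\one+\Phi)}$. Then $|f|\leq1$. The function $p$ belongs to
$\clp_{n+1}$, and $\Omega(p)$ contains the standard unit vectors. By
Proposition \ref{generator}, $\vp_j(z_j)^N\in[f]$ for all $j$. Hence
\eqref{member} holds for $f$, by the first part of the proof applied to the
functions $\vp_j^N$.

If $\eta\in A$, then $\Phi_j(z)/r\to N\mu_j(\eta_j)a_j$ for $j\geq1$, and so
$\kappa_\eta f=h_\eta$ by \eqref{Kslope} and \eqref{k}. If $\eta\notin A$,
then some $\vp_j(z_j)^N$ has slope zero at $\eta$, and so
$\kappa_\eta f=0=h_\eta$. Thus $[f]$ is the space \eqref{Sh}. By
\eqref{bound}, it contains every $\vp_j(z_j)$.
\end{proof}

When there is only one boundary point, the same results decide which
``monomial'' submodules have rank one, whether or not they contain functions
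of one variable.

\begin{cor}\label{monomial}
Let $\zeta\in\T^n$, and let $\Omega\subseteq\R_+^n$ be a non-empty closed set
with $\Omega+\R_+^n=\Omega$. The submodule
$[E_x:x\in\Omega]=W_\zeta^{-1}L^2(\Omega)$ has rank one if and only if
$\Omega=\Omega(h)$ for some $h\in\clp_n$.
\end{cor}

\begin{proof}
Sufficiency is Proposition \ref{generator} with $\Phi=c_\zeta$. Conversely, a
generator $f$ has no zeros, and $\supp W_\zeta f\subseteq\Omega$. By
Proposition \ref{convex}, $\Omega(\kappa_\zeta f)\subseteq\Omega$ and
$L^2(\Omega)\subseteq L^2(\Omega(\kappa_\zeta f))$. Since $\Omega$ is the
closure of its interior, the two sets are equal.
\end{proof}

On the bidisc the class $\clp_2$ is explicit. If $h\in\clp_2$, then
$h(s)=s_1\phi(s_2/s_1)$, where $\phi$ is holomorphic on
$\C\setminus(-\infty,0]$ and non-negative on $(0,\infty)$. Letting
$\arg s_1\to-\pi/2$ shows that $\operatorname{Im}\phi\geq0$ on the upper
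half-plane. By Loewner's theorem $\phi$ is operator monotone, and its
integral representation (see \cite{KA}) reads
\[
h(s_1,s_2)=\int_{[0,1]}\Big(\frac{1-t}{s_1}+\frac t{s_2}\Big)^{-1}d\nu(t)
\]
for a finite positive measure $\nu$. Conversely, every such integral lies in
$\clp_2$. So $\clp_2$ consists of the non-negative multiples of the
Kubo--Ando operator means. For the harmonic mean $h(s)=2s_1s_2/(s_1+s_2)$ and
$\zeta=(1,1)$, direct calculation gives
\[
f_R=e^{1-h(\one+c_\zeta)},\qquad
\Omega(h)=\{(x,y)\in\R_+^2:\sqrt x+\sqrt y\geq\sqrt2\}.
\]
Thus \eqref{parabola} follows from Proposition \ref{generator}.

To apply Theorem \ref{main} to a given function, we need one variable inner
functions in $[f]$. We obtain them by Carleman's method of analytic
transforms, in the manner of Hedenmalm \cite{H1} and Atzmon \cite{A}. We use
the following case of Levinson's theorem, in Domar's form \cite{Do}: there is
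an absolute constant $C_0$ such that, if $\sigma$ is subharmonic on the
square $|x|,|y|<2$ and $\sigma(x+iy)\leq1/|x|$, then $\sigma\leq C_0$ for
$|x|,|y|\leq1$.

\begin{propn}\label{carleman}
Let $f\in H^\infty(\D^n)$, and suppose that
$Z(f)\subseteq E\times\overline{\D}{}^{n-1}$ for a finite set $E\subset\T$.
Then $\prod_{\xi\in E}e^{-bc_\xi(z_1)}\in[f]$ for some $b>0$.
\end{propn}

\begin{proof}
We may assume that $|f|\leq1$ and $\clq=[f]^\perp\neq\{0\}$. The map
$\pi(p)=P_\clq M_p|_\clq$ is a contractive homomorphism on $H^\infty(\D^n)$
with $\pi(f)=0$. Let $T=\pi(z_1)$, and write $z=(z_1,z')$.

The function $f$ has no zeros, and $|f(0,z')|$ is bounded below. By Harnack's
inequality, $-\log|f(\lambda,z')|\leq C/(1-|\lambda|)$ for $\lambda\in\D$.
Since
\[
(T-\lambda)^{-1}=\pi\Big(\frac{1-f(z)/f(\lambda,z')}{z_1-\lambda}\Big),
\]
we obtain
\begin{equation}\label{resolvent}
\log\|(T-\lambda)^{-1}\|\leq\frac C{1-|\lambda|}\qquad(\lambda\in\D).
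\end{equation}

Next let $\xi\in\T\setminus E$. Choose a smooth function $\chi$ on $\C$,
equal to $1$ near $\xi$, such that $|f(z)|$ is bounded below for
$z_1\in\supp\chi$. A Cauchy transform in $z_1$ gives a bounded function
$\beta$ on $\D^n$, holomorphic in $z'$, with
$\bar\partial_{z_1}\beta=\bar\partial\chi(z_1)/((z_1-\xi)f)$. The functions
\[
p_1=\frac{\chi(z_1)}f-(z_1-\xi)\beta,\qquad
p_2=\frac{1-\chi(z_1)}{z_1-\xi}+f\beta
\]
are bounded and holomorphic, and $fp_1+(z_1-\xi)p_2=1$. So $T-\xi$ is
invertible. Hence the spectrum of $T$ lies in $E$, and $\clq$ is the direct
sum of the Riesz subspaces $\clq(\xi)$, $\xi\in E$. These are invariant under
every $\pi(p)$.

It suffices to show that $\pi(e^{-tc_\xi(z_1)})$ vanishes on $\clq(\xi)$ for
large $t$. We may take $\xi=1$. On $\clq(1)$, the function
\[
G(s)=(I-T)\big((1+s)T+(1-s)I\big)^{-1}
\]
is entire. For $\re s<0$ it is the restriction of $\pi(1/(c_1(z_1)-s))$, and
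so
\begin{equation}\label{laplace}
G(s)=\int_0^\infty e^{st}\,\pi(e^{-tc_1(z_1)})|_{\clq(1)}\,dt .
\end{equation}
Use \eqref{laplace} for $\re s<0$, and \eqref{resolvent} with
$\lambda=(s-1)/(s+1)$ for $\re s>0$. This gives
\[
\log\|G(s)\|\leq C\frac{(1+|s|)^2}{|\re s|}.
\]
Apply Levinson's theorem to $\log\|G\|/(C(4+|y|)^2)$ on the squares centred
at the points $iy$. It shows that $G$ has order at most $2$. The last display
also shows that $G$ has exponential type in the sectors
$|\arg(\pm s)|\leq\pi/3$. The two remaining sectors have opening
$\pi/3<\pi/2$, so the Phragm\'en--Lindel\"of principle shows that $G$ has
exponential type in the whole plane. By \eqref{laplace} on the line
$\re s=-1$ and the Paley--Wiener theorem, $\pi(e^{-tc_1(z_1)})$ vanishes on
$\clq(1)$ when $t$ exceeds the type of $G$.
\end{proof}

This gives the Beurling theorem announced in the introduction. The function
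$F$ below plays the part of the inner factor of $f$.

\begin{cor}\label{finite}
Let $f\in H^\infty(\D^n)$, and let $Z(f)$ be a finite subset of $\T^n$. Then
\[
[f]=\{g\in H^2(\D^n):\kappa_\zeta g\geq\kappa_\zeta f
\text{ for all }\zeta\in Z(f)\}=[F],
\]
where
\[
F=\prod_{\zeta\in Z(f)}\exp\big(-(\kappa_\zeta f)(\one+c_\zeta)\big).
\]
Moreover, $[f]$ is spanned by inner product functions. For $n=2$, the last
assertion holds as soon as $Z(f)\subseteq E\times\overline{\D}$ for a finite
set $E\subset\T$.
\end{cor}

\begin{proof}
By Proposition \ref{carleman} in each variable, Theorem \ref{main} applies to
$[f]$. At a point $\zeta\notin Z(f)$ we have $\kappa_\zeta f=0$, which
imposes no condition on $g$. This proves the first equality. By
\eqref{bound} and Lemma \ref{julia}(b),
\[
|(\kappa_\zeta f)(\one+c_\zeta(z))|\leq
\min_j\frac{2\mu_j(\zeta_j)}{\re(1-\bar\zeta_jz_j)},
\]
and the right side is bounded away from $\zeta$. Hence $Z(F)\subseteq Z(f)$,
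and $F$ has the same slopes as $f$. The first equality, applied to $F$, gives
$[F]=[f]$. The remaining assertions follow from Proposition \ref{carleman}
and Theorem \ref{main}(i).
\end{proof}

Our classification does not cover continuous singular measures, and slopes
are not enough there. To see this, let $\vp$ and $\psi$ be non-constant
singular inner functions without atoms. Proposition \ref{generator}, for the
harmonic mean and $\Phi=(-\log\vp(z_1),-\log\psi(z_2))$, gives a rank one
submodule $\cls$ with
\[
(\clq_{\vp^2}\otimes\clq_{\psi^2})^\perp\subseteq\cls\subseteq
(\clq_{\vp^{1/2}}\otimes\clq_{\psi^{1/2}})^\perp .
\]
This submodule is proper, although all the slopes of its generator vanish. It
is, however, spanned by inner product functions. We close with the question
that this example raises. Let $\theta_1,\ldots,\theta_n$ be arbitrary inner
functions of one variable. Is every rank one submodule that contains
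\[
(\clq_{\theta_1}\otimes\cdots\otimes\clq_{\theta_n})^\perp
\]
spanned by inner product functions?

\end{document}
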